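\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aodd}{A_{\mathrm{odd}}}
\newcommand{\Atwo}{A_{(2)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ASp}{ASp}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
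\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lcm}{lcm}

\title{The isocategorical class of a projective Clifford group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15, 18M20; Secondary 16T05, 20J06}
\keywords{Clifford group, affine symplectic group, isocategorical groups,
Drinfeld twist, triangular structure, field of definition}

\begin{document}

\begin{abstract}
We determine, for every finite abelian group \(A\) and every field \(k\), all
finite groups isocategorical over \(k\) to the projective Clifford group
\(C(A)\). Besides \(C(A)\), only the affine symplectic group \(\ASp(A)\) can
occur. These two groups are nonisomorphic exactly when \(4\) divides \(|A|\).
In that case they are isocategorical over \(k\) if and only if \(k\) contains a
primitive root of unity of an explicit \(2\)-power order. The proof classifies
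the symmetries of \(\Rep(\ASp(A))\). Over \(\C\), and when \(4\) divides
\(|A|\), we also parametrize and count all tensor equivalences between the two
representation categories.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let \(A\) be a nonzero finite abelian group with character group
\(\widehat A\). The group \(V_A:=A\oplus\widehat A\) carries the bicharacters
\[
\beta\bigl((a,\chi),(b,\psi)\bigr):=\chi(b),
\qquad
\omega(u,v):=\beta(u,v)\beta(v,u)^{-1},
\]
and we write \(\Sp(V_A)\) for the isometry group of the symplectic form
\(\omega\). Translations by \(A\), multiplications by \(\widehat A\), and unit
scalars generate the Heisenberg group acting on \(\C[A]\). Its unitary
normalizer, taken modulo scalars, is the projective Clifford group \(C(A)\).
It is an extension
\begin{equation}\label{eq:extension}
1\longrightarrow V_A\longrightarrow C(A)\longrightarrow\Sp(V_A)
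\longrightarrow1,
\end{equation}
whose split counterpart is the affine symplectic group
\(\ASp(A):=V_A\rtimes\Sp(V_A)\).

Two finite groups are \emph{isocategorical over a field \(k\)} when there is a
\(k\)-linear tensor equivalence between their categories of finite-dimensional
representations. Galindo \cite[Theorem~3.1]{Gal26b} proved that \(C(A)\) and
\(\ASp(A)\) are isocategorical over \(\C\), by means of an explicit functor
\(\cF\). The case \(A=(\Z/2\Z)^r\) goes back to Davydov and Etingof--Gelaki
\cite{Dav01,EG01}. We strengthen this theorem to a classification, by finding
all the groups and all the fields for which it holds.

Write \(A\cong\Z/n_1\Z\oplus\cdots\oplus\Z/n_r\Z\) with
\(n_r\mid\cdots\mid n_1\). Put \(n:=n_1\), set \(n_2:=1\) if \(r=1\), and let
\[
m(A):=\text{the largest power of \(2\) dividing }\lcm(n,2n_2).
\]
Our main result, Theorem~\ref{thm:main}, states that for every field \(k\) and
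every finite group \(H\),
\begin{equation}\label{eq:main}
\Rep_k(H)\simeq\Rep_k(C(A))
\quad\Longleftrightarrow\quad
\begin{cases}
H\cong C(A),\ \text{or}\\
H\cong\ASp(A)\text{ and \(k^\times\) has an element of order }m(A).
\end{cases}
\end{equation}
The characteristic of \(k\) may divide the orders of the groups. By
Theorem~\ref{thm:nonisomorphic}, the two groups on the right are abstractly
isomorphic only when \(4\nmid|A|\). Over \(\C\), the isocategorical class of
\(C(A)\) therefore has exactly two members if \(4\) divides \(|A|\), and one
otherwise.

The implication from right to left in \eqref{eq:main} refines Galindo's
construction, which we carry out over \(\Z[\frac12,\zeta_{m(A)}]\) in
Theorem~\ref{thm:integral}. Most of the work lies in the converse. The groups
isocategorical to a given group are described in general by twisting data on
normal abelian subgroups, in \cite{Dav01,EG01} over \(\C\) and in \cite{Gal17}
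over any field. Those results leave the data to be found in each case. For
\(A=(\Z/2\Z)^r\) with \(r\geq3\), the group \(\Sp(V_A)\) is simple; the two
groups are then known to be nonisomorphic \cite{EG01} and not isocategorical
over \(\mathbb R\) \cite{Gal17}. For general \(A\), the symplectic group has
large solvable normal subgroups, and twisting data outside \(V_A\) do occur. We
control them through invariant trilinear forms on \(V_A\).

The argument gives two further classifications. Call \(A\) \emph{exceptional}
if \(4\mid n\) and \(n/n_2\) is even. This means that the \(2\)-primary part of
\(A\) has a single cyclic factor of maximal order, and that this order is at
least \(4\).

\smallskip
\noindent\emph{Symmetries.}
Theorem~\ref{thm:symmetries} lists all symmetric braidings on
\(\Rep_\C(\ASp(A))\). The powers of \(\omega\) give \(n\) of them, including
the one transported by \(\cF\) in \cite{Gal26b}. There are no others unless
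\(A\) is exceptional, in which case there are \(n/2\) more. The additional
symmetries come from a tensor autoequivalence, and this is why no third group
appears in \eqref{eq:main}.

\smallskip
\noindent\emph{Tensor equivalences.}
Suppose that \(4\) divides \(|A|\). By Theorem~\ref{thm:equivalences}, the
functor \(\cF\) is unique up to automorphisms of \(C(A)\) and multiplication of
its tensor constraint by powers of \(\omega\). Up to isomorphism there are
\(2n\varphi(n)\) equivalences if \(A\) is exceptional and \(n\varphi(n)\)
otherwise, where \(\varphi\) is Euler's function. Counting equivalences through
their effect on symmetries follows \cite{Dav07b,GK10}. The count also shows that
\(V_A\) fails to be characteristic in \(C(A)\) exactly for exceptional \(A\).
In the cyclic case, a second normal Heisenberg subgroup is known from work on
quantum measurements; see \cite{ZTE10} for \(A=\Z/4\Z\), and also \cite{Zhu12}.

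\smallskip
Section~\ref{sec:prelim} collects the facts on Clifford groups and twists that
we need. Section~\ref{sec:integral} constructs the equivalence over a
cyclotomic ring. Section~\ref{sec:symmetries} classifies the symmetries, and
Section~\ref{sec:class} deduces \eqref{eq:main}.
Section~\ref{sec:equivalences} computes \(H^1(\Sp(V_A),V_A)\) and counts the
tensor equivalences.

\section{Preliminaries}\label{sec:prelim}

We abbreviate
\[
V:=V_A,\qquad S:=\Sp(V_A),\qquad G:=\ASp(A),\qquad C:=C(A),
\]
and put \(\zeta_l:=e^{2\pi i/l}\). For a function \(\lambda:V\to\C^\times\) and
\(T\in S\), let
\[
\lambda^T(v):=\lambda(Tv),
\qquad
d\lambda(u,v):=\frac{\lambda(u+v)}{\lambda(u)\lambda(v)}.
\]
For functions of two variables, \(\gamma^T(u,v):=\gamma(Tu,Tv)\). Every
symmetric \(2\)-cocycle \(V\times V\to\C^\times\) is of the form \(d\lambda\).

\subsection{The Clifford extension}

Let \(\gamma\) be a bicharacter on \(V\) with
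\(\gamma(u,v)\gamma(v,u)^{-1}=\omega(u,v)\), and define
\[
C_\gamma:=\{(T,\lambda):T\in S,\ d\lambda=\gamma^T/\gamma\},
\qquad
(T,\lambda)(T',\lambda'):=(TT',\lambda^{T'}\lambda').
\]
By \cite[Theorem~2.2]{Gal26a}, \(C\cong C_\beta\), and \eqref{eq:extension}
corresponds to the first projection. Writing \(\gamma=\beta\,d\nu\), we get an
isomorphism \((T,\lambda)\mapsto(T,\lambda\nu^T/\nu)\) from \(C_\beta\) to
\(C_\gamma\). We denote by \(K_x\) the element of \(G\) or \(C_\gamma\)
corresponding to \(x\in V\); in \(C_\gamma\) it is \((\id,\omega(x,\cdot))\).
In both groups \(V\) is its own centralizer, since \(S\) acts faithfully.

The extension \eqref{eq:extension} has a splitting if and only if
\(4\nmid|A|\), by \cite[Theorem~1.1]{Gal26a} or \cite{KT26}. It is also
compatible with the decomposition \(A=\Atwo\oplus\Aodd\) into the \(2\)-primary
and odd parts \cite[Section~3]{Gal26a}. Hence
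\begin{equation}\label{eq:primary}
G\cong\ASp(\Atwo)\times\ASp(\Aodd),
\qquad
C\cong C(\Atwo)\times\ASp(\Aodd).
\end{equation}

\subsection{The symplectic module}

Write \(\omega(u,v)=\zeta_n^{\ip uv}\) with \(\ip uv\in\Z/n\Z\). Then \(V\) is
an orthogonal sum of planes \(L_i\cong(\Z/n_i\Z)^2\) with bases \(e_i,f_i\)
satisfying \(\ip{e_i}{f_i}=n/n_i\). The group \(S\) contains each
\(\SL(L_i)\). We use the following elements of \(S\), which fix the basis
vectors not displayed:
\[
\begin{aligned}
\rho_i&:\ e_i\mapsto f_i,& f_i&\mapsto-e_i-f_i&&(i\geq1),\\
\tau_i&:\ e_1\mapsto e_1+e_i,& f_i&\mapsto f_i-(n/n_i)f_1&&(i\geq2).
\end{aligned}
\]
Note that \(1+\rho_i+\rho_i^2=0\) on \(L_i\).

\begin{proposition}\label{prop:module}
The subring of \(\End(V)\) spanned by \(S\) contains every \(\End(L_i)\).
Moreover, \(V^S=0\) and \(\End_S(V)=\Z/n\Z\). Consequently, \(G\) and \(C\)
have trivial center, and the \(S\)-invariant bicharacters on \(V\) are the
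powers of \(\omega\).
\end{proposition}

\begin{proof}
Subtracting the identity from the two elementary matrices of \(\SL(L_i)\) gives
two matrix units, and their products are the other two. All four annihilate
\(V^S\), so \(V^S=0\). Since \(\tau_ie_1-e_1=e_i\), the vector \(e_1\)
generates the \(S\)-module \(V\). An equivariant endomorphism commutes with the
projection onto \(\Z e_1\). It therefore multiplies \(e_1\), and hence all of
\(V\), by an integer.
\end{proof}

\subsection{Twists and symmetries}\label{subsec:twists}

Let \(\Gamma\) be a finite group and \(k\) a field. Each symmetry of
\(\Rep_k(\Gamma)\) is the action of a unique triangular structure
\(R\in k[\Gamma]^{\otimes2}\) followed by the flip. For a tensor equivalence
\(F:\Rep_k(\Gamma)\to\Rep_k(H)\), let \(R_F\) be the triangular structure
obtained by pulling back the flip of \(\Rep_k(H)\). The functor \(F\) is
tensoring with a bimodule, and its tensor constraint is a bimodule map. Thus
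\(F\) extends to any larger field, with the same \(R_F\).

For a Drinfeld twist \(J\), let \(k[\Gamma]^J\) be the algebra \(k[\Gamma]\)
with coproduct \(\Delta^J=J^{-1}\Delta(\cdot)J\). The identity functor with
tensor constraint \(J\) is a tensor equivalence \(F_J\) from
\(\Rep_k(\Gamma)\) to the category of \(k[\Gamma]^J\)-modules. If
\(k[\Gamma]^J\) is a group algebra, then \(R_{F_J}=J_{21}J^{-1}\). If \(J\)
commutes with all \(g\otimes g\), then \(F_J\) is an autoequivalence and
\begin{equation}\label{eq:compose}
R_{F\circ F_J}=J_{21}R_FJ^{-1}.
\end{equation}

We use Tannaka duality in the following form
\cite[Corollary~2.9 and Theorem~3.2]{DM82}.
\begin{enumerate}
\item[(T1)] The tensor isomorphisms from the forgetful functor to a symmetric
fiber functor \(\Rep_k(H)\to\Vect_k\) form a torsor under the constant group
scheme \(H\). In particular, one exists over a separable closure of \(k\).
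\item[(T2)] Let \(k\) be algebraically closed, and let \(F,F'\) be tensor
equivalences from \(\Rep_k(\Gamma)\) to \(\Rep_k(H)\) and \(\Rep_k(H')\). If
\(R_F=R_{F'}\), then \(F'\cong\theta^*\circ F\) for a group isomorphism
\(\theta:H'\to H\), which is unique up to conjugation.
\end{enumerate}

The next proposition is essentially contained in \cite[Section~3]{EG01} and
\cite[Proposition~4.4.1]{Dav07a}. We include the argument because we need it
over arbitrary fields.

\begin{proposition}\label{prop:support}
Assume that \(\Gamma\) has trivial center.
\begin{enumerate}
\item[(a)] Every triangular structure \(R\) lies in \(k[N]^{\otimes2}\) for a
normal abelian subgroup \(N\) of order invertible in \(k\), in such a way that
\((\chi,\psi)\mapsto(\chi\otimes\psi)(R)\) is a nondegenerate, alternating,
\(\Gamma\)-invariant bicharacter on \(\Hom(N,\bar k^\times)\). We call \(N\)
the \emph{support} of \(R\).
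\item[(b)] If \(\Gamma\) and \(H\) are isocategorical over \(k\), there is a
tensor equivalence \(F:\Rep_k(\Gamma)\to\Rep_k(H)\) such that the support of
\(R_F\) is a \(2\)-group.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume \(k=\bar k\). The left and the right tensorands of \(R\) span
Hopf subalgebras, and \(R\) gives an algebra isomorphism from the dual of the
first onto the second \cite{Rad93}. The two coincide because \(R_{21}=R^{-1}\),
so both equal \(k[N]\) for a subgroup \(N\). As \(k[N]\cong k[N]^*\) is
commutative and semisimple, \(N\) is abelian of invertible order. The hexagon
identities make \(R\) a bicharacter, nondegenerate by construction. It commutes
with every \(g\otimes g\), which gives normality and invariance. Since
\(R_{21}R=1\), the map \(\chi\mapsto R(\chi,\chi)\) is an invariant character.
It is therefore evaluation at a central element of \(\Gamma\), hence trivial.

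(b) Take any equivalence \(F\), and let \(2s+1\) be the odd part of the order
of the support of \(R_F\). Then \(J=R_F^{-s}\) is an invariant twist defined
over \(k\). By \eqref{eq:compose}, \(R_{F\circ F_J}=R_F^{2s+1}\), whose support
is a \(2\)-group.
\end{proof}

Call a normal abelian subgroup of \(\Gamma\) \emph{symplectic} if it carries a
nondegenerate, alternating, \(\Gamma\)-invariant bicharacter. Supports are
symplectic, because \(R\) identifies \(N\) equivariantly with its dual.

\section{The tensor equivalence over a cyclotomic ring}\label{sec:integral}

We express the functor of \cite{Gal26b} as a twist and determine which roots of
unity it involves. When \(k\) is separably closed and \(n\) is invertible in
\(k\), we fix an identification of the complex roots of unity of order dividing
a power of \(n\) with those of \(k\).

\subsection{The phases}

Let \((T,\lambda)\in C_\gamma\). Expanding \(\lambda(nu)=1\) by means of
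\(d\lambda=\gamma^T/\gamma\) gives
\[
\lambda(u)^n=\bigl(\gamma(u,u)/\gamma(Tu,Tu)\bigr)^{n(n-1)/2}.
\]
Thus \(\lambda^n=1\) for odd \(n\). For even \(n\), put
\(q_\gamma(u):=\gamma(u,u)^{n/2}\in\{\pm1\}\). Then
\begin{equation}\label{eq:phases}
\lambda^n=q_\gamma^T/q_\gamma,
\qquad
dq_\gamma=\omega^{n/2}.
\end{equation}

\begin{proposition}\label{prop:quadratic}
Let \(n\) be even.
\begin{enumerate}
\item[(a)] If \(n/n_2\) is even, one can choose \(\gamma\) so that
\(q_\gamma(u)=1\) exactly when \((n/2)u=0\). This \(q_\gamma\) is
\(S\)-invariant.
\item[(b)] If \(n/n_2\) is odd, no function \(q\) with \(dq=\omega^{n/2}\) is
\(S\)-invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
Write \(u=\sum_i(a_ie_i+b_if_i)\), and similarly for \(u'\). For (a), take
\[
\gamma(u,u')=\zeta_n^{a_1a_1'+b_1b_1'}\prod_i\zeta_{n_i}^{a_ib_i'}.
\]
Since \(n_i\) divides \(n/2\) for \(i\geq2\), we get
\(q_\gamma(u)=(-1)^{a_1^2+a_1b_1+b_1^2}\).

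In (b) we have \(\omega(e_2,f_2)^{n/2}=-1\). Invariance under \(\SL(L_2)\)
would give \(q(e_2+f_2)=q(f_2)\), so \(q(e_2)=-1\). Invariance under \(\tau_2\)
would give \(q(e_1+e_2)=q(e_1)\), so \(q(e_2)=1\).
\end{proof}

\subsection{The twist}

Over a coefficient ring containing \(1/n\) and \(\zeta_n\), consider the
orthogonal idempotents
\[
p_v:=|V|^{-1}\sum_{x\in V}\omega(x,v)^{-1}K_x\qquad(v\in V)
\]
in the group algebra of \(G\). For functions of one or two variables, put
\[
[\lambda]:=\sum_v\lambda(v)p_v,
\qquad
[\gamma]:=\sum_{u,v}\gamma(u,v)\,p_u\otimes p_v.
\]
Then \(K_x=[\omega(x,\cdot)]\), \(T^{-1}[\lambda]T=[\lambda^T]\), and
\(\Delta[\lambda]=[d\lambda]([\lambda]\otimes[\lambda])\). For every
bicharacter \(\gamma\), the element \([\gamma]\) is a twist.

\begin{proposition}\label{prop:twist}
Let \(k\) be a separably closed field in which \(n\) is invertible, or a
subring of \(\C\) containing \(1/n\) and the values of all \(\lambda\) with
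\((T,\lambda)\in C_\gamma\). Then \((T,\lambda)\mapsto T[\lambda]\) defines an
isomorphism of Hopf algebras \(k[C_\gamma]\to k[G]^{[\gamma]}\).
\end{proposition}

\begin{proof}
We have \(T[\lambda]T'[\lambda']=TT'[\lambda^{T'}\lambda']\) and
\[
\Delta^{[\gamma]}(T[\lambda])
=(T\otimes T)\,[\gamma\,d\lambda/\gamma^T]\,([\lambda]\otimes[\lambda])
=T[\lambda]\otimes T[\lambda].
\]
If \((T,\lambda_0)\) is one lift of \(T\), the images of all its lifts are the
elements \(T[\lambda_0]K_x\). They form a basis of \(Tk[V]\), because
\([\lambda_0]\) is a unit of \(k[V]\).
\end{proof}

We write \(\cF:=F_{[\beta]}\). Over \(\C\), this is the functor of
\cite[Theorem~3.1]{Gal26b}.

\begin{theorem}\label{thm:integral}
Let \(\Lambda=\Z[\frac12,\zeta_{m(A)}]\). There is a twist \(J\) such that
\(\Lambda[G]^J\cong\Lambda[C]\) as Hopf algebras. In particular, \(G\) and
\(C\) are isocategorical over every field containing a primitive \(m(A)\)-th
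root of unity.
\end{theorem}

\begin{proof}
By \eqref{eq:primary}, we may assume that \(A\) is a nonzero \(2\)-group. If
\(n_2=n\), then \(m(A)=2n\), and \eqref{eq:phases} gives \(\lambda^{2n}=1\) for
any \(\gamma\). If \(n_2<n\), then \(m(A)=n\), and \(\lambda^n=1\) for the
\(\gamma\) of Proposition~\ref{prop:quadratic}(a). In both cases
Proposition~\ref{prop:twist} applies over \(\Lambda\). Since \(m(A)\) is even,
a field as in the statement has characteristic different from \(2\) and
receives a homomorphism from \(\Lambda\).
\end{proof}

\section{Symplectic subgroups and symmetries}\label{sec:symmetries}

By Proposition~\ref{prop:support}, each symmetry of \(\Rep(G)\) is supported on
a symplectic subgroup. We show that a symplectic subgroup not contained in
\(V\) produces an invariant trilinear form on \(V\), and that there is at most
one such form.

\subsection{Invariant trilinear forms}

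Suppose that \(n/n_2\) is even, and put
\[
W:=\{v\in V:(n/2)v=0\},\qquad U:=(n/2)V,\qquad\bar V:=V/W.
\]
The group \(\bar V\cong L_1/2L_1\) has four elements, and \(S\) acts on it
through all of \(\GL_2(\F_2)\). Define an \(S\)-equivariant product
\(V\times V\to U\) by
\[
x*y:=
\begin{cases}
0,&\bar x=0\text{ or }\bar y=0,\\
(n/2)x,&\bar x=\bar y\neq0,\\
(n/2)(x+y),&\text{otherwise}.
\end{cases}
\]
If we identify \(U\cong\bar V\) with the additive group of \(\F_4\), then
\(x*y=(\bar x\bar y)^2\). Hence the product is biadditive, and
\begin{equation}\label{eq:trace}
\ip{x*y}{z}=\tfrac n2\Tr_{\F_4/\F_2}(\bar x\bar y\bar z)
\end{equation}
is symmetric in \(x,y,z\).

\begin{proposition}\label{prop:trilinear}
Let \(A\) be arbitrary, and let \(\Theta:V^3\to\Z/n\Z\) be a nonzero
\(S\)-invariant triadditive map. Then \(n/n_2\) is even and
\(\Theta(x,y,z)=\ip{x*y}{z}\).
\end{proposition}

\begin{proof}
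Invariance under \(-\id\) gives \(2\Theta=0\). Thus \(n\) is even and
\(\Theta\) factors through \(V/2V\). Suppose that each of \(x,y,z\) lies in one
of the planes, but not all in the same one. Some plane then occurs exactly
once, say \(x\in L_i\). Since \(\rho_i\) fixes \(y\) and \(z\),
\[
\Theta(x,y,z)=3\Theta(x,y,z)=\Theta\bigl((1+\rho_i+\rho_i^2)x,y,z\bigr)=0.
\]

Next, the restriction of \(\Theta\) to \(L_i\) is determined by
\(c_i:=\Theta(e_i,e_i,f_i)\). This is clear if \(n_i\) is odd. Otherwise
\(\SL(L_i)\) is transitive on ordered bases \((x,y)\) of \(L_i/2L_i\), so
\[
\Theta(x,x,x),\qquad\Theta(y,x,x),\qquad\Theta(x,y,x),\qquad\Theta(x,x,y)
\]
do not depend on the basis. Expanding \(\Theta(x+y,x,x)\) shows that the first
value is zero. Expanding \(\Theta(x+y,x+y,x)\) and \(\Theta(x,x+y,x+y)\) shows
that the other three are equal.

For \(i\geq2\), applying \(\tau_i\) to \(\Theta(e_1,e_i,f_i)=0\) gives
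\(c_i=0\). Therefore \(c_1=n/2\), and \(\Theta\) is unique. If \(r\geq2\),
applying \(\tau_2\) to \(\Theta(e_1,e_1,f_2)=0\) gives \((n/n_2)c_1=0\). Thus
\(n/n_2\) is even for every \(r\), and uniqueness identifies \(\Theta\) with
\eqref{eq:trace}.
\end{proof}

\subsection{Symplectic subgroups}

If \(A\) is exceptional, then \(U\leq W\), so all triple products vanish. By
\eqref{eq:trace}, the maps
\[
T_x(y):=y+x*y
\]
belong to \(S\), and \(x\mapsto T_x\) is an equivariant homomorphism with
kernel \(W\). Its image \(P\cong\bar V\) acts trivially on \(W\) and on
\(V/U\). Consequently,
\[
M:=W\times P
\]
is a normal abelian subgroup of \(G\) of exponent \(n/2\). The elements
\(g_v:=K_vT_v\) satisfy
\begin{equation}\label{eq:circle}
g_vg_w=g_{v+w+v*w},\qquad Tg_vT^{-1}=g_{Tv}\quad(T\in S),
\end{equation}
and each element of \(G\) is uniquely of the form \(g_vT\). The \(g_v\) form
the regular affine group attached to the nilpotent ring \((V,+,*)\), as in
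\cite{CDS06}.

\begin{proposition}\label{prop:subgroups}
Let \(\Gamma\) be \(G\) or \(C\), and let \(N\) be a symplectic subgroup of
\(\Gamma\) not contained in \(V\). Then \(A\) is exceptional. If \(\Gamma=G\),
then \(N\leq M\).
\end{proposition}

\begin{proof}
Let \(b\) be the bicharacter on \(N\), let \(\bar N\neq1\) be the image of
\(N\) in \(S\), and put \(I:=[V,N]\). Thus \(I\leq N\cap V\) is generated by
the vectors \((T-1)v\) with \(T\in\bar N\) and \(v\in V\). By invariance and
nondegeneracy, an element of \(N\) is \(b\)-orthogonal to \(I\) exactly when it
centralizes \(V\), that is, when it lies in \(N\cap V\). So \(b\) induces a
perfect pairing between \(\bar N\) and \(I\). The rule
\begin{equation}\label{eq:psi}
b(\psi(x),K_u)=\omega(x,u)\qquad(x\in V,\ u\in I)
\end{equation}
therefore defines a surjective \(S\)-equivariant homomorphism
\(\psi:V\to\bar N\).

Since \(N\) is abelian, \(\bar N\) fixes \(N\cap V\) pointwise. Hence
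\((T-1)(T'-1)=0\) for \(T,T'\in\bar N\), and \(T\mapsto T-1\) is additive on
\(\bar N\). It follows that \(\ip{(\psi(x)-1)y}{z}\) is a nonzero invariant
triadditive map. By Proposition~\ref{prop:trilinear}, \(n/n_2\) is even and
\(\psi(x)y=y+x*y\). Then \(I=U\), and the fixed subgroup of \(\bar N\) is
\(W\). Thus \(U\leq N\cap V\leq W\), which forces \(4\mid n\). So \(A\) is
exceptional, \(\psi(x)=T_x\), and \(\bar N=P\).

Now let \(\Gamma=G\). The map \(K_vT\mapsto\bar v\) is an equivariant
homomorphism \(N\to\bar V\) that vanishes on \(N\cap V\). It induces an
endomorphism of \(P\cong\bar V\) commuting with \(\GL_2(\F_2)\), which is zero
or the identity. In the first case \(N\leq M\).

In the second case \(N=\{g_v:v\in X\}\) for an \(S\)-stable set
\(X\not\subseteq W\). Since \(U\leq N\) and \(g_{v+w}=g_vg_wK_{v*w}\), the set
\(X\) is a subgroup of \(V\). By Proposition~\ref{prop:module}, it contains
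\(e:=le_1\) and \(f:=lf_1\) for some odd \(l\). Some element of \(\SL(L_1)\)
fixes \(e\) and sends \(f\) to \(e+f\). Invariance of \(b\) and \eqref{eq:psi}
give
\[
b(g_e,g_f)=b(g_e,g_{e+f})=b(g_e,g_e)\,b(g_e,g_f)\,\omega(e,e*f).
\]
By \eqref{eq:trace}, \(\omega(e,e*f)=-1\). Hence \(b(g_e,g_e)=-1\), which is
impossible because \(b\) is alternating.
\end{proof}

\begin{theorem}\label{thm:nonisomorphic}
The subgroup \(V\) is characteristic in \(G\), and also in \(C\) if \(A\) is
not exceptional. The groups \(C\) and \(G\) are isomorphic if and only if
\(4\nmid|A|\).
\end{theorem}

\begin{proof}
An isomorphism carries \(V\) to a symplectic subgroup of order \(|V|\) and
exponent \(n\). Since \(M\) has exponent \(n/2\),
Proposition~\ref{prop:subgroups} shows that this subgroup is \(V\) whenever the
target is \(G\) or \(A\) is not exceptional. In particular, an isomorphism
\(C\to G\) pulls \(S\) back to a complement of \(V\) in \(C\). Thus
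\(C\cong G\) if and only if \eqref{eq:extension} splits.
\end{proof}

\subsection{The exceptional twist}

For the rest of this section, \(k\) is algebraically closed and \(n\) is
invertible in \(k\). For exceptional \(A\), put
\[
J_*:=\sum_{x\in V}p_x\otimes T_x,
\qquad
R_*:=(J_*)_{21}J_*^{-1}.
\]
The sums of the \(p_x\) over the cosets of \(W\) are the primitive idempotents
of \(k[U]\). Hence \(J_*\in k[U]\otimes k[P]\) is a bicharacter on
\(\widehat M\), and in particular a twist. It pairs \(\widehat U\) perfectly
with \(\widehat P\), so \(R_*\) is nondegenerate on the dual of \(U\times P\).

\begin{proposition}\label{prop:exceptional}
There is an isomorphism of Hopf algebras \(k[G]^{J_*}\cong k[G]\). Moreover,
\(R_*\) commutes with \([\omega]\).
\end{proposition}

\begin{proof}
The twist commutes with \(T\otimes T\) for \(T\in S\), so these elements remain
grouplike. Put \(s_v(x,y):=\omega(v*x,y)\in\{\pm1\}\). From
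\(K_v^{-1}T_xK_v=K_{v*x}T_x\) we obtain
\((K_v\otimes K_v)^{-1}J_*(K_v\otimes K_v)=[s_v]J_*\). Since
\([s_v]\in k[U]^{\otimes2}\) commutes with \(J_*\) and has square \(1\),
\[
\Delta^{J_*}(K_v)=(K_v\otimes K_v)[s_v].
\]
Define
\[
\mu_v(x):=
\begin{cases}
1,&\bar v=0\text{ or }\bar x=0,\\
-1,&\bar v=\bar x\neq0,\\
\zeta_4,&\text{otherwise}.
\end{cases}
\]
For nonzero \(\bar v,\bar x,\bar y\), formula \eqref{eq:trace} says that
\(s_v(x,y)=-1\) precisely when exactly two of them coincide. Comparing cases
gives \(d\mu_v=s_v\). As \([\mu_v]\in k[U]\), its coproduct is not changed by
the twist. It follows that \(h_v:=K_v[\mu_v]\) is grouplike in \(k[G]^{J_*}\).

The expressions \(\mu_v(x)\) and \(s_v(x,y)\) are symmetric in all their
arguments. So \(d\mu_x=s_x\) can be rewritten as
\([\mu_v][\mu_w]=[\mu_{v+w}]K_{v*w}\). Therefore
\[
h_vh_w=h_{v+w+v*w},\qquad Th_vT^{-1}=h_{Tv}.
\]
By \eqref{eq:circle}, \(g_vT\mapsto h_vT\) is a homomorphism from \(G\) to the
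group of grouplike elements. Suppose that \(h_vT=1\). Since
\(h_v\in K_vk[U]\), we get \(T=\id\) and \(v\in U\). Then \(h_v=K_v\), so
\(v=0\). Thus the homomorphism is injective. Distinct grouplike elements are
linearly independent, so its image is a basis.

Finally, conjugation by \(R_*\) sends \(p_u\otimes p_v\) to
\(p_{u+u*v}\otimes p_{v+u*v}\), and
\[
\ip{u+u*v}{v+u*v}-\ip uv
=\tfrac n2\Tr_{\F_4/\F_2}\bigl(\bar u\bar v(\bar u+\bar v)\bigr)=0
\]
because \(\bar u\bar v(\bar u+\bar v)\in\F_2\). Hence \([\omega]\) is fixed.
\end{proof}

\subsection{The list of symmetries}

Let \(\Omega:=F_{[\omega]}\). For exceptional \(A\), let \(\Xi\) be the functor
\(F_{J_*}\) followed by the identification of
Proposition~\ref{prop:exceptional}. Both are tensor autoequivalences of
\(\Rep_k(G)\). Put
\begin{equation}\label{eq:Rj}
R_j:=[\omega]^{-j}=\sum_{u\in V}p_u\otimes K_{-ju}.
\end{equation}
Formula \eqref{eq:compose} and Proposition~\ref{prop:exceptional} give
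\begin{equation}\label{eq:realized}
R_{\Omega^j}=R_{2j},\qquad
R_{\cF\circ\Omega^j}=R_{2j+1},\qquad
R_{\Xi\circ\Omega^j}=R_{2j}R_*.
\end{equation}

\begin{theorem}\label{thm:symmetries}
The triangular structures on \(k[G]\) are the \(n\) elements \(R_j\) with
\(0\leq j<n\) and, if \(A\) is exceptional, the \(n/2\) further elements
\(R_{2j}R_*\) with \(0\leq j<n/2\).
\end{theorem}

\begin{proof}
These elements are triangular structures by \eqref{eq:realized}. They are
distinct because \(\omega\) has order \(n\) and \(R_*\notin k[V]^{\otimes2}\).

Let \(R\) be any triangular structure. If its support lies in \(V\), then
\(R=[\gamma]\) for an invariant bicharacter \(\gamma\), and \(R=R_j\) by
Proposition~\ref{prop:module}. Otherwise Proposition~\ref{prop:subgroups} shows
that \(A\) is exceptional and that \(R\), like \(R_*\), belongs to the group
\(\mathcal B\) of \(G\)-invariant alternating bicharacters on \(\widehat M\).

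Regard \(\widehat P\) as the group of characters of \(M\) trivial on \(W\). For
\(Q\in\mathcal B\) and \(\chi\in\widehat P\), the character \(Q(\chi,\cdot)\)
is evaluation at an element \(Q^\sharp(\chi)\in M\). Since \([V,M]\leq W\), the
group \(V\) fixes \(\chi\). It therefore centralizes \(Q^\sharp(\chi)\), which
must lie in \(V\). We obtain a homomorphism
\[
\mathcal B\longrightarrow\Hom_S(\widehat P,V),\qquad Q\longmapsto Q^\sharp,
\]
with kernel \(\mathcal B\cap k[W]^{\otimes2}\). As \(\widehat P\cong V/W\),
Proposition~\ref{prop:module} identifies the target with the group of scalars
annihilating \(W\), which has order \(2\). Neither \(R\) nor \(R_*\) lies in
the kernel, so \(RR_*^{-1}\) does. Hence \(RR_*^{-1}=R_j\) for some \(j\). By
\eqref{eq:Rj} we have \(jV\leq W\), so \(j\) is even.
\end{proof}

\section{The isocategorical class over an arbitrary field}\label{sec:class}

The list of symmetries determines the possible groups. The condition on the
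field comes from the coefficients of \(R_j\) and from the Galois action on the
phases \(\lambda\).

\begin{theorem}\label{thm:main}
Let \(A\) be a nonzero finite abelian group and \(k\) any field. A finite group
\(H\) is isocategorical to \(C(A)\) over \(k\) if and only if either
\(H\cong C(A)\), or \(H\cong\ASp(A)\) and \(k\) contains a primitive
\(m(A)\)-th root of unity.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:integral}. Conversely, assume that \(H\) is
isocategorical to \(C\) over \(k\), and hence over \(\bar k\), and that
\(H\not\cong C\).

Suppose that \(k\) has characteristic \(2\). Then
Proposition~\ref{prop:support} provides an equivalence
\(F:\Rep_{\bar k}(C)\to\Rep_{\bar k}(H)\) for which the support of \(R_F\) is a
\(2\)-group of odd order. Thus \(R_F=1\), and (T2) gives \(H\cong C\). So the
characteristic is not \(2\).

We next identify \(H\). A normal \(2\)-subgroup of \(\ASp(\Aodd)\) meets the
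translation subgroup trivially, hence centralizes it, and is therefore trivial.
Thus every normal \(2\)-subgroup of \(G\) lies in the factor \(\ASp(\Atwo)\) of
\eqref{eq:primary}. By Theorem~\ref{thm:integral} and
Proposition~\ref{prop:support}(b), there is an equivalence
\(F:\Rep_{\bar k}(G)\to\Rep_{\bar k}(H)\) such that \(R_F\) is supported in
this factor. So \(R_F\) is trivial or appears in
Theorem~\ref{thm:symmetries} for \(\Atwo\). Twisting only the first factor of
\eqref{eq:primary}, we see from \eqref{eq:realized} that \(R_F=R_{F'}\) for an
equivalence \(F'\) with target \(\Rep_{\bar k}(G)\) or \(\Rep_{\bar k}(C)\).
By (T2), \(H\cong G\). In particular \(G\not\cong C\), and \(\Atwo\neq0\).

It remains to find the root of unity in \(k\). From here on, the symbols
\(n\), \(n_2\), \(V\), \(S\), \(\beta\), \(\omega\), \(\Omega\), and \(R_j\)
refer to \(\Atwo\). By Proposition~\ref{prop:support}(b), there is an
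equivalence \(F:\Rep_k(G)\to\Rep_k(C)\), defined over \(k\), such that \(R_F\)
is supported on a \(2\)-group. Since \(G\not\cong C\), (T2) excludes
\(R_{2j}\) and \(R_{2j}R_*\). Hence \(R_F=R_{2j+1}\) for some \(j\).
Multiplication by \(2j+1\) is bijective on \(V\), so by \eqref{eq:Rj} the
nonzero coefficients of \(R_F\) in the basis \(G\times G\) are the numbers
\(|V|^{-1}\omega(x,u)^{-1}\). They belong to \(k\), and therefore
\(\zeta_n\in k\). If \(n_2<n\), then \(m(A)=n\) and we are done.

Let \(n_2=n\), so that \(m(A)=2n\), and suppose that \(\zeta_{2n}\notin k\).
The twists \([\omega]\) and \([\beta]\) are defined over \(k\). Replacing \(F\)
by \(F\circ\Omega^{-j}\), we may assume \(R_F=R_1\). The composite of
\(F_{[\beta]}\circ F^{-1}\) with the forgetful functor is then a symmetric
fiber functor \(\Phi\) on \(\Rep_k(C)\), with endomorphism Hopf algebra
\(k[G]^{[\beta]}\). By Proposition~\ref{prop:twist}, its group of tensor
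automorphisms over a separable closure \(k_s\) is
\[
\mathcal G=\{T[\lambda]:(T,\lambda)\in C_\beta\}\times\ASp(\Aodd).
\]
By (T1), there is a tensor isomorphism \(\eta\) over \(k_s\) from the forgetful
functor to \(\Phi\), and \(\mathcal G=\eta C\eta^{-1}\). An element \(\sigma\)
of the Galois group of \(k_s/k\) fixes \(C\) pointwise. Hence it acts on
\(\mathcal G\) as conjugation by \(\sigma(\eta)\eta^{-1}\in\mathcal G\).

Choose \(\sigma\) with \(\sigma(\zeta_{2n})=-\zeta_{2n}=\zeta_{2n}^{n+1}\). It
fixes each \(p_v\), so \eqref{eq:phases} gives
\[
\sigma(T[\lambda])=T[\lambda^{n+1}]=T[\lambda\,q_\beta^T/q_\beta].
\]
This automorphism of \(C_\beta\) is inner and fixes \(V\) pointwise. It is
therefore conjugation by \([\chi]\) for a character \(\chi\) of \(V\), which
sends \(T[\lambda]\) to \(T[\lambda\chi^T/\chi]\). Thus \(q_\beta/\chi\) is
\(S\)-invariant and satisfies \(d(q_\beta/\chi)=\omega^{n/2}\). This
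contradicts Proposition~\ref{prop:quadratic}(b).
\end{proof}

\begin{remark}
For \(A=(\Z/2\Z)^r\) with \(r\geq2\), the field must contain a primitive fourth
root of unity. For \(a\geq2\), the required order is \(2^a\) when
\(A=\Z/2^a\Z\), and \(2^{a+1}\) when \(A=(\Z/2^a\Z)^2\). In general
\(m(A)\geq4\) exactly when \(4\) divides \(|A|\). Consequently, over a subfield
of \(\mathbb R\), the tensor category \(\Rep_k(C(A))\) determines \(C(A)\)
among finite groups for every \(A\).
\end{remark}

\section{Tensor equivalences and automorphisms}\label{sec:equivalences}

In this section \(k=\C\) and \(4\) divides \(|A|\). By (T2) and
Theorem~\ref{thm:symmetries}, counting equivalences amounts to finding the
order of \(\Out(G)\). This requires one cohomology group.

\subsection{Generators of the symplectic group}

Assume here that \(A\) is a \(2\)-group. For \(h,y\in V\) with \(\ip hy=0\),
define elements of \(S\) by
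\[
t_h(x):=x+\ip xh h,\qquad E_{h,y}(x):=x+\ip xh y+\ip xy h.
\]
Then \(E_{h,y}=E_{y,h}\) commutes with \(t_h\), and direct substitution gives
\begin{equation}\label{eq:relations}
E_{h,y}E_{h,y'}=E_{h,y+y'}\,t_h^{\ip{y'}{y}},
\qquad
TE_{h,y}T^{-1}=E_{Th,Ty}\quad(T\in S).
\end{equation}
Put \(L:=L_1\), \(Y:=L^\perp\), \(e:=e_1\), \(f:=f_1\), \(\rho:=\rho_1\),
\(t:=t_e\), and \(E_y:=E_{e,y}\) for \(y\in Y\).

\begin{proposition}\label{prop:generators}
The group \(S\) is generated by \(t\), \(\rho\), \(\Sp(Y)\), and the \(E_y\).
\end{proposition}

\begin{proof}
The subgroup they generate contains \(\SL(L)=\langle t,\rho t\rho^{-1}\rangle\)
and all \(E_{f,y}\). We reduce a given \(T\in S\) by left multiplication. If
the \(L\)-component of \(Te\) has order less than \(n\), its \(Y\)-component
\(z\) has order \(n\). Applying \(E_y\) with \(\ip zy=1\) then makes the
\(L\)-component of order \(n\). Using \(\SL(L)\), we reach \(Te=e+z'\) with
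\(z'\in Y\), and \(E_{f,-z'}\) gives \(Te=e\). Now \(Tf=f+je+z''\) with
\(z''\in Y\), and \(t^jE_{z''}\) gives \(Tf=f\). What remains lies in
\(\Sp(Y)\).
\end{proof}

\subsection{The first cohomology group}

For \(A=(\Z/2\Z)^r\), the following result is classical; see \cite{Pol71}.

\begin{proposition}\label{prop:H1}
If \(4\) divides \(|A|\), then \(H^1(S,V)\) has order \(2\).
\end{proposition}

\begin{proof}
The odd part of \(V\) contributes nothing, because \(-\id\) is central in
\(S\). By inflation--restriction and the vanishing of invariants in
Proposition~\ref{prop:module}, we may then assume that \(A\) is a \(2\)-group.
Either \(n_2=n\) or \(A\) is exceptional.

We first exhibit a nonzero class, using \(\widehat V\cong V\) with the right
action \(\chi\mapsto\chi^T\). If \(n_2=n\), the cocycle
\(T\mapsto q_\beta^T/q_\beta\) is not a coboundary, by
Proposition~\ref{prop:quadratic}(b). If \(A\) is exceptional, label the three
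Pauli matrices by the nonzero elements of \(\bar V\), and the identity matrix
by \(0\). Their products define a \(2\)-cocycle \(o\) on \(\bar V\), which we
pull back to \(V\). For distinct nonzero \(\bar x,\bar y\) one has
\(o(x,y)=\pm\zeta_4\), with the sign given by a cyclic order, and otherwise
\(o(x,y)=1\). The cocycle \(o\,\omega^{n/4}\) is symmetric, so it equals
\(d\nu\) for some \(\nu\). Let \(\varepsilon(T)\in\Z/2\Z\) be the parity of
\(T\) on \(\bar V\setminus\{0\}\). Then
\(o^T=o\,\omega^{\varepsilon(T)n/2}\). With the invariant function \(q\) of
Proposition~\ref{prop:quadratic}(a), the map
\[
T\longmapsto q^{\varepsilon(T)}\nu^T/\nu
\]
is therefore a cocycle with values in \(\widehat V\). Its value at \(t\) sends
\(e\) to \(-1\). A coboundary would give \(1\), since \(te=e\).

For the upper bound we use additive cocycles, \(c(TT')=c(T)+Tc(T')\). The
\(\rho_i\) generate a \(3\)-group with no nonzero fixed vector. Hence each
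class has a unique representative \(c\) vanishing on this group. If \(T\)
commutes with \(\rho_i\), then \(\rho_i\) fixes \(c(T)\), so \(c(T)\) has no
\(L_i\)-component. Thus \(c(\SL(L))\subseteq L\), \(c(\Sp(Y))\subseteq Y\), and
\(c\) vanishes on \(-\id_V\) and on \((-\id_L)\oplus\id_Y\). Since \(-\id_V\)
is central, \(2c=0\). Write
\[
c(t)=\tfrac n2(\alpha e+\delta f),\qquad c(E_y)=a(y)+B(y),
\]
with \(\alpha,\delta\in\Z/2\Z\), \(a(y)\in L\), and \(B(y)\in Y\).

Assume that \(\delta=0\). The element \(w:=t^{-1}\rho\) satisfies \(we=e+f\)
and \(w^2=(-\id_L)\oplus\id_Y\). Also \(c(w)=\frac n2\alpha e\), so
\(0=(1+w)c(w)=\frac n2\alpha f\). Hence \(c(t)=0\). For \(g\in\Sp(Y)\), the
relations \eqref{eq:relations} now give
\[
c(E_{y+y'})=c(E_y)+E_yc(E_{y'}),
\qquad
c(g)+gc(E_y)=c(E_{gy})+E_{gy}c(g).
\]
Pairing with \(e\), we see that \(y\mapsto\ip{a(y)}{e}\) is additive and
invariant under \(\rho_2,\dots,\rho_r\). It is therefore zero, that is,
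\(a(y)\in\Z e\). The \(Y\)-components of the two identities then say that \(B\)
is an \(\Sp(Y)\)-endomorphism of \(Y\). By Proposition~\ref{prop:module} it is
a scalar, and \(2B=0\) leaves at most two possibilities. The \(L\)-components
read
\begin{equation}\label{eq:a}
a(y+y')=a(y)+a(y')+\ip{B(y')}{y}e,
\qquad
a(y)-a(gy)=\ip{c(g)}{gy}e.
\end{equation}
If \(B=0\), then \(a\) is additive and invariant under
\(\rho_2,\dots,\rho_r\), so \(a=0\). It follows that \(c(g)=0\) for all
\(g\in\Sp(Y)\). By Proposition~\ref{prop:generators}, the conditions
\(\delta=0\) and \(B=0\) together imply \(c=0\).

Suppose that \(n_2=n\). Since \(t\) and \(E_y\) commute,
\((E_y-1)c(t)=(t-1)c(E_y)\in L\). The \(Y\)-component of the left side is
\(\frac n2\delta y\), so \(\delta=0\) for every \(c\). Thus \(c\) is determined
by \(B\), and there are at most two classes.

Suppose that \(n_2<n\). It suffices to show that \(\delta=0\) implies \(B=0\),
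since \(c\) is then determined by \(\delta\). By \eqref{eq:relations},
\[
g:=E_{e,y}\,E_{\rho e,y}\,E_{\rho^2e,y}
\]
is a power of \(t_y\). The form takes even values on \(Y\), so \(g\in\Sp(Y)\)
acts trivially on \(Y/2Y\). Because \(B\) is a scalar and \(2c=0\), the first
identity in \eqref{eq:a} shows that \(a\) is constant on cosets of \(2Y\). The
second then gives \(c(g)=0\). On the other hand, \(\frac n2Y=0\), so each
factor of \(g\) preserves the \(Y\)-component of every vector of order \(2\).
Moreover, \(c(E_{\rho^je,y})=\rho^jc(E_y)\) has \(Y\)-component \(B(y)\). The
\(Y\)-component of \(c(g)\) is therefore \(3B(y)=B(y)\), and \(B=0\).
\end{proof}

\subsection{The number of equivalences}

Put \(\kappa:=2\) if \(A\) is exceptional, and \(\kappa:=1\) otherwise.

\begin{theorem}\label{thm:equivalences}
Suppose that \(4\) divides \(|A|\). Every tensor equivalence
\(\Rep_\C(G)\to\Rep_\C(C)\) is isomorphic to \(\theta^*\circ\cF\circ\Omega^j\)
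for a unique \(\theta\in\Out(C)\) and a unique \(j\) with \(0\leq j<n/2\).
There are \(\kappa n\varphi(n)\) isomorphism classes of such equivalences, and
\[
|\Out(G)|=2\varphi(n),\qquad|\Out(C)|=2\kappa\varphi(n).
\]
The subgroup \(V\) is characteristic in \(C\) if and only if \(A\) is not
exceptional.
\end{theorem}

\begin{proof}
We have \(G\not\cong C\) by Theorem~\ref{thm:nonisomorphic}. By
Theorem~\ref{thm:symmetries}, \eqref{eq:realized}, and (T2), the equivalences
with target \(\Rep_\C(C)\) induce exactly the \(n/2\) structures
\(R_{2j+1}\). The autoequivalences of \(\Rep_\C(G)\) induce the remaining
\(\kappa n/2\). The parametrization follows from (T2). Composition with \(\cF\)
is a bijection between the two sets of isomorphism classes, so their common
cardinality is
\begin{equation}\label{eq:count}
\tfrac n2\,|\Out(C)|=\tfrac{\kappa n}2\,|\Out(G)|.
\end{equation}

Let \(\Gamma\) be \(G\) or \(C\), and consider the automorphisms of \(\Gamma\)
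that preserve \(V\). Their restrictions to \(V\) normalize \(S\), and so
multiply \(\ip\cdot\cdot\) by a unit, by Proposition~\ref{prop:module}. The
group of such similitudes has order \(\varphi(n)|S|\), since rescaling the
\(e_i\) realizes every unit. An automorphism that is trivial on \(V\) is also
trivial on \(\Gamma/V\). These automorphisms form the group \(Z^1(S,V)\), which
has order \(2|V|\) by Proposition~\ref{prop:H1} and \(V^S=0\). Thus at most
\(2\varphi(n)|\Gamma|\) automorphisms preserve \(V\). Equality holds for \(G\),
because every similitude extends to the semidirect product.

The center of \(G\) is trivial and \(V\) is characteristic in \(G\), so
\(|\Out(G)|=2\varphi(n)\). The other two counts follow from \eqref{eq:count}.
For exceptional \(A\), the group \(C\) has \(4\varphi(n)|C|\) automorphisms, so
some of them move \(V\). The converse is part of
Theorem~\ref{thm:nonisomorphic}.
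\end{proof}

\end{document}
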